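\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\square$\medskip}

\title{Rigidity of the Calogero-Moser Model in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $n\ge5$ particles on the line with a meromorphic potential that is
invariant under translations and permutations. Many-body forces are allowed.
We show that one further integral, polynomial of any degree in the momenta
and with constant leading coefficients, forces a Calogero-Moser potential,
up to an added polynomial in the rational case. The root system is
$A_{n-1}$, except that $H_4$, $E_7$ and $E_8$ also occur for $n=5,8,9$.
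The statement fails for $n=3,4$. It remains true when $S_n$ is replaced by a
Coxeter group of type $E$ or $H$.
\end{abstract}

\section{Introduction}

This paper concerns how much a single conservation law says about a system
of identical particles on the line. Braden \cite{B} showed that an $S_n$
invariant natural Hamiltonian that conserves the total momentum and one more
invariant quantity, cubic in the momenta, is the Calogero-Moser Hamiltonian.
He noted that other symmetric integrable systems would need integrals of
degree four or more. He also proposed replacing $S_n$ by other Weyl groups,
and suggested that a few integrals might still determine the potential.

The question studied here is what happens when the degree is unrestricted.
We find that one integral with constant leading coefficients still suffices
once $n\ge5$. We do not assume that the potential is a sum of pair
interactions, that it is periodic, that it has a pole, or that it obeys any
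growth condition. Higher degree does admit a few more systems than degree
three, because $S_5$, $S_8$ and $S_9$ lie in exceptional reflection groups of
the same rank.

The closest earlier results are quantum mechanical. Ochiai, Oshima and
Sekiguchi \cite{OOS,OS} classified the invariant potentials for the classical
Weyl groups, using integrals with prescribed symbols of order three or four;
see \cite{O} for the non-invariant problem. Taniguchi \cite{T} assumed inverse
square poles along hyperplanes, with generic couplings. He proved that a
constant principal symbol of any order is invariant under the corresponding
reflections, and he determined the potential when the symbol is the standard
cubic or quartic. Integrals of unrestricted degree have been studied for
potentials of a form fixed in advance, such as pair interactions
\cite{K,V} and sums of exponentials \cite{KT}. Rigidity among nearest
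neighbour interactions is the subject of \cite{KKT}.

We borrow three ideas. The passage from a pole of the potential to a
reflection symmetry of the symbol is the classical counterpart of Taniguchi's
argument. The rescaling in Step 5 follows Zalcman's lemma and the
Wiman-Valiron method \cite{Z,Ha}. The integrality condition in Step 6 is that
of Kozlov and Treshchev \cite{KT}. Each is proved below in the form we need.

For a discrete subgroup $\Lambda\subset\C$ write
\[
\wp(x)=x^{-2}+\sum_{0\ne\omega\in\Lambda}
\left((x-\omega)^{-2}-\omega^{-2}\right).
\]
This function is rational, trigonometric or elliptic according as $\Lambda$
has rank $0$, $1$ or $2$. We give $\C^r$ the standard bilinear form and
normalise all roots by $\alpha\cdot\alpha=2$. The Calogero-Moser potential of
a root system $R$, centred at $q^0$, is
\begin{equation}
V_R=g\sum_{\alpha\in R_+}\wp\big(\alpha\cdot(q-q^0)\big).
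\label{CM}
\end{equation}
The following known result \cite{OP,KS,EFMV} is used only for the converse of
our theorem.

\begin{thm}\label{known}
Let $R$ have rank $r$ and type $A$, $E$ or $H$, with $\Lambda=0$ in type $H$.
Then $\frac12p^2+V_R$ has $r$ commuting integrals, polynomial in $p$ and
meromorphic in $q$, whose leading terms are independent of $q$ and
algebraically independent.
\end{thm}

\section{The Result}

For a function that is polynomial in the momenta, we call its part of highest
degree in the momenta its \emph{symbol}.

\begin{thm}\label{particles}
Let $n\ge5$, let $V$ be an $S_n$ invariant meromorphic function on $\C^n$, and
put
\[
H=\frac12\sum_{i=1}^np_i^2+V,\qquad P=\sum_{i=1}^np_i .
\]
Let $Q$ be a polynomial of any degree in the momenta, with coefficients
meromorphic on $\C^n$. Suppose that its symbol is independent of $q$ and is
not a polynomial in $P$ and $\sum p_i^2$, and that
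\[
\{P,H\}=\{P,Q\}=\{Q,H\}=0 .
\]
If $n\ne5,8,9$, then
\[
V=g\sum_{i<j}\wp(q_i-q_j)+\mathrm{const}
\qquad\text{or}\qquad
V=\sum_{i<j}\frac{g}{(q_i-q_j)^2}+\text{a polynomial},
\]
for some $g\in\C$. For $n=5,8,9$ the same holds, except that the sum may also
be the potential (\ref{CM}) of the root system $H_4$ (rational case only),
$E_7$ or $E_8$ respectively, in the centre of mass frame.
\end{thm}

\begin{cor}
Let $n\ge5$ and let $V$ be meromorphic, translation invariant and $S_n$
invariant. Suppose that $V$ is not a rational function, or else that it is
bounded at infinity along generic lines through the origin. Then a quantity
$Q$ as above exists if and only if $V$ is one of these Calogero-Moser
potentials plus a constant. In particular one such $Q$ implies complete
integrability.
\end{cor}

The corollary follows from Theorems \ref{known} and \ref{particles}, since a
polynomial that is bounded on generic lines is constant. Theorem
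\ref{particles} is in turn the type $A$ case of the next statement.

\begin{thm}\label{main}
Let $W$ be a reflection group of one of the types
\begin{equation}
A_r\ (r\ge4),\quad E_6,\quad E_7,\quad E_8,\quad H_3,\quad H_4,
\label{list}
\end{equation}
acting irreducibly on $\C^r$, and let $V$ be a $W$ invariant meromorphic
function on $\C^r$. Suppose that $H=\frac12p^2+V$ has an integral $F$,
polynomial in $p$ and meromorphic in $q$, whose symbol is independent of $q$
and is not a multiple of a power of $p^2$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $V=V_R+\mathrm{const}$, where $\Lambda\ne0$ and $R$ has type $A$ or
$E$;
\item[(ii)] $V=g\sum_{\alpha\in R_+}(\alpha\cdot q)^{-2}+U$, where $U$ is a
polynomial and $g$ may vanish.
\end{enumerate}
Here $R$ is the root system of $W$, or contains it through one of the
inclusions
\begin{equation}
A_4\subset H_4,\qquad A_7\subset E_7,\qquad A_8\subset E_8 .
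\label{incl}
\end{equation}
In (i) we have $\alpha\cdot q^0\in\Lambda$ for all roots $\alpha$ of $W$.
\end{thm}

To deduce Theorem \ref{particles}, let $\bar q,\bar p$ be the projections of
$q,p$ to the hyperplane on which the coordinates sum to zero. Then
$H=\bar H(\bar q,\bar p)+P^2/2n$ and $Q=\sum_kP^kQ_k(\bar q,\bar p)$. Every
$Q_k$ commutes with $\bar H$, and by the hypothesis on the symbol of $Q$ at
least one $Q_k$ qualifies as $F$.

We comment on the hypotheses and the exceptions. No symmetry is required of
$Q$. The exceptional systems really occur. For example
\[
\sum_{i<j}\wp(q_i-q_j)+\sum_{i<j<k}\wp(\bar q_i+\bar q_j+\bar q_k),\qquad n=9,
\]
is an $S_9$ invariant form of the $E_8$ potential. A polynomial has to be
allowed in (ii), as the harmonic term $\sum(q_i-q_j)^2$ shows. Some condition
on the symbol is needed too, since every central potential conserves angular
momenta.

The bound $n\ge5$ is sharp. For $n=3$ the potential $\sum_ie^{\bar q_i}$ is a
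rotated and rescaled periodic Toda chain, and it has an integral with symbol
$\prod_{i<j}(p_i-p_j)$. For $n=4$ put $x_j=\bar q_j+\bar q_4$, $j=1,2,3$. For
every even meromorphic $u$ the potential $\sum u(x_j)$ is $S_4$ invariant and
has the integral $\sum_j(\frac12p_{x_j}^2+u(x_j))^2$.

\section{The Proof}

We prove Theorem \ref{main}. Write $\nabla$ for the gradient in $q$, and put
\[
X=p\cdot\nabla,\qquad \nabla_\xi=\xi\cdot\nabla,\qquad
\partial_\xi=\xi\cdot\partial_p,\qquad
\delta_\xi=(\xi\cdot p)^{-1}\partial_\xi .
\]
Let $\sigma$ be the symbol of $F$ and $N$ its degree. The parts of $F$ even
and odd in $p$ are conserved separately. We may therefore take $F=\sum_jF_j$,
where $F_j$ is homogeneous of degree $N-2j$ in $p$ and vanishes for $2j>N$.
Conservation of $F$ reads
\begin{equation}
F_0=\sigma,\qquad XF_{j+1}=\nabla V\cdot\partial_pF_j\quad(j\ge0).
\label{rec}
\end{equation}

Call two vectors or hyperplanes \emph{oblique} if they are neither parallel
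nor orthogonal. We use these standard consequences of the classification of
reflection groups \cite{Bo}.
\begin{itemize}
\item A group in (\ref{list}) preserves no orthogonal frame of lines, and its
roots form a single orbit. Two oblique roots span a plane whose roots form a
system $A_2$ or $I_2(5)$.
\item A finite real reflection group of rank $r$ containing $W$ is again in
(\ref{list}), and the only proper inclusions are (\ref{incl}).
\end{itemize}
We also use Steinberg's theorem that the exterior square of $\C^r$ is an
irreducible $W$ module \cite[Ch.~V, \S2, Ex.~3]{Bo}.

There are seven steps.
\begin{enumerate}
\item We make $\sigma$ invariant and show that its orthogonal stabiliser is
finite.
\item We show that the poles of $V$ lie on hyperplanes, and we study one such
hyperplane.
\item Where two of them cross we obtain a functional equation, which forces
inverse square poles.
\item We deduce that $V=V_R+U$ with $U$ entire.
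\item If $U$ is not a polynomial, rescaling produces a potential that is a
finite sum of exponentials with polynomial coefficients.
\item We show that this limit cannot exist.
\item We show that the polynomial $U$ is constant when $V_R$ is not rational.
\end{enumerate}

\step{1}
The elementary symmetric functions of the translates $wF$, $w\in W$, are
integrals. Suppose that all those of the $w\sigma$ were polynomials in $p^2$.
Then $\sigma$ would take finitely many values on the connected quadric
$p^2=1$, and so would be a multiple of a power of $p^2$. Hence, on replacing
$F$ by one of these symmetric functions, we may assume that $\sigma$ is $W$
invariant.

Let $\Gamma\subset O(r,\C)$ be the stabiliser of $\sigma$. Its Lie algebra is
a proper $W$ submodule of $\mathfrak{so}(r,\C)$ and is therefore zero. Thus
$\Gamma$ is finite, and
\begin{equation}
(a\cdot p)\,\partial_b\sigma-(b\cdot p)\,\partial_a\sigma\ne0
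\quad\text{for all linearly independent }a,b.
\label{norot}
\end{equation}
A Hermitian form preserved by $\Gamma$ is $W$ invariant, so it is a multiple
of the standard one. Hence $\Gamma$ is real. Let $\widetilde R$ be the root
system of its reflections. It contains the roots of $W$, so its type is in
(\ref{list}).

\begin{lem}\label{symbol}
(a) If $\xi\ne0$ and $\delta_\xi^j\sigma$ is a polynomial for all $j$, then
$\xi$ is proportional to a root of $\widetilde R$.

(b) The cone $Z$ of those $\xi$ for which $\partial_\xi\sigma$ vanishes on
$\xi^\perp$ contains only finitely many lines.
\end{lem}

\begin{pf}
(a) If $\xi^2\ne0$, the hypothesis says that $\sigma$ is even in $\xi\cdot p$,
so the reflection in $\xi$ lies in $\Gamma$. Suppose that $\xi^2=0$. The orbit
$W\xi$ spans $\C^r$, so there is an isotropic $\xi'$ with the same property
and $\xi\cdot\xi'=1$. Use $s=\xi'\cdot p$, $t=\xi\cdot p$ and coordinates
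orthogonal to $\xi,\xi'$. Then $\delta_\xi=t^{-1}\partial/\partial s$ and
$\delta_{\xi'}=s^{-1}\partial/\partial t$. So $s$ and $t$ have equal exponents
in every monomial of $\sigma$, contrary to (\ref{norot}).

(b) Otherwise the projectivisation of the algebraic cone $Z$ contains an
irreducible curve, which spans a subspace $L$ with $\dim L\ge2$. A generic
hyperplane section of such a curve spans the hyperplane. So for generic $p$ we
have $\partial_\xi\sigma(p)=0$ for all $\xi\in L\cap p^\perp$. Taking
$\xi=(a\cdot p)b-(b\cdot p)a$ with $a,b\in L$ contradicts (\ref{norot}).
\end{pf}

\step{2}
The operator $X$ raises the order of a pole along a hypersurface by exactly
one. By (\ref{rec}), the $F_j$ have poles only where $V$ does. Suppose that
$V\sim cf^{-m}$ near a generic point of a component $f=0$ of the polar set,
and put $\xi=\nabla f\neq 0$. By induction $F_j$ has a pole of order at most
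$jm$, and the coefficient of $f^{-jm}$ is $c^j\delta_\xi^j\sigma/j!$. By Lemma
\ref{symbol}(a), $\xi$ has one of finitely many directions. So the component
is a hyperplane normal to a root of $\widetilde R$. We call these hyperplanes
\emph{walls}.

Fix a wall with normal $\alpha$. Choose orthonormal coordinates
$(x,y)\in\C\times\C^{r-1}$ in which it is $x=0$, and expand
$V=\sum_{l\ge-m}x^lV_l(y)$ near a generic point.

\begin{lem}\label{wall}
(a) The $V_l$ with $l<0$ are constant.

(b) $F_1-V\delta_\alpha\sigma$ has no pole on the wall, and its restriction to
the wall is even in $p_x$.

(c) If $m=2$ and $V_{-1}=0$, then the first nonzero $V_l$ with $l$ odd, if
there is one, is constant.
\end{lem}

\begin{pf}
Since $\sigma$ is even in $p_x$, we can write
$\sigma=\tau(\frac12p^2,p_y)$ with $\tau$ a polynomial. Let $\tau_\eta$ be the
derivative of $\tau$ in its second argument along $\eta\perp\alpha$. Then
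$p_x\tau_\eta=p_x\partial_\eta\sigma-(\eta\cdot p)\partial_{p_x}\sigma$, so
(\ref{norot}) gives
\begin{equation}
\tau_\eta\ne0\quad\text{for }\eta\ne0 .
\label{tau}
\end{equation}
Put $D=X-\nabla V\cdot\partial_p$ and $K=F-\tau(H,p_y)$. Then $K$ has degree
at most $N-2$ in $p$, and
\begin{equation}
DK=\tau_{\nabla_yV}(H,p_y).
\label{DK}
\end{equation}

Give $x,y,p$ the weights $1,0,-m/2$. With $c=V_{-m}(y)$, the parts of lowest
weight in $H$ and $D$ are
\[
h=\tfrac12p^2+cx^{-m},\qquad D_0=p_x\partial_x+mcx^{-m-1}\partial_{p_x}.
\]
The operator $D_0$ has weight $-1-m/2$ and kills $h$. Treat $y$ and $p_y$ as
parameters. Every polynomial $B$ in $x^{\pm1},p_x$ is uniquely of the form
$\sum_kx^k(a_k(h)+p_xb_k(h))$, and
\[
D_0x^k=kp_xx^{k-1},\qquad
D_0(p_xx^k)=k(2h-p_y^2)x^{k-1}+(m-2k)cx^{k-1-m}.
\]
Let $k_-\le k_+$ be the extreme indices with $b_k\ne0$. If $D_0B=0$ and such
indices exist, the extreme powers of $x$ give $k_+=0$ and $k_-=m/2$, which is
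impossible. So $\ker D_0$ consists of the polynomials in $h$. In the same way
\begin{equation}
D_0B=x^lb(h)\ne0\quad\Longrightarrow\quad
k_+\in\{0,\,l+1\},\quad k_-\in\{m/2,\,l+1+m\}.
\label{ext}
\end{equation}
An element of $\ker D_0$ of degree at most $N-2$ in $p$ has weight at least
$w_0=-(N-2)m/2$.

(a) Let $V_l$ be the first nonconstant coefficient, and suppose that $l<0$.
By (\ref{tau}) the right side of (\ref{DK}) begins with a term
$x^lb(h)\ne0$ of weight $w_0+l-m/2$. If the lowest component of $K$ had weight
less than $w_0+l+1\le w_0$, it would lie in $\ker D_0$, which is impossible.
So the component $B$ of weight $w_0+l+1$ satisfies $D_0B=x^lb(h)$. Now
(\ref{ext}) gives $k_+\le0<k_-$, a contradiction.

(b) By (a), the right side of (\ref{DK}) has weight at least $w_0-m/2$. As
before, $K$ has weight at least $w_0$. Its component of weight $w_0$ lies in
$\ker D_0$ and so is even in $p_x$. The part of $K$ of degree $N-2$ in $p$ is
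$F_1-V\delta_\alpha\sigma$, and (b) follows.

(c) Let superscripts $\pm$ denote the even and odd parts under
$(x,p_x)\mapsto(-x,-p_x)$. The odd part of the left side of (\ref{DK}) is
$D^+K^-+D^-K^+$, where $D^-=-\nabla V^-\cdot\partial_p$. The term $D^-K^+$ has
weight at least $w_0+l$. If $V_l$ is not constant, the odd part of the right
side begins with $x^lb(h)\ne0$, of weight $w_0+l-1$. Since $\ker D_0$ has no
odd elements, the lowest component $B$ of $K^-$ satisfies $D_0B=x^lb(h)$. As
$B$ is odd, $b_k=0$ for odd $k$, so $k_-\ne1$. Then (\ref{ext}) gives
$k_-=l+3>k_+$, a contradiction.
\end{pf}

This step used the properties of $\sigma$ but not the invariance of $V$.

\step{3}
Move the origin to a generic point of the intersection of two oblique walls.
Let $x_j=e_j\cdot q=0$ be all the walls through this point, with unit normals
$e_j$. These normals lie in a plane of type $A_2$ or $I_2(5)$, so they are
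pairwise oblique. Let $u_j(x_j)$ be the polar part of $V$ along $x_j=0$, and
let $m_j$ be its order. By Lemma \ref{wall},
\[
V-\sum_ju_j(x_j)\qquad\text{and}\qquad
F_1-\sum_ju_j(x_j)\,\delta_{e_j}\sigma
\]
are holomorphic near the origin. Put $\hat u_j(s)=\Res_{x=0}e^{-sx}u_j(x)$,
a polynomial of degree $m_j-1$.

Fix $i$. Take orthonormal coordinates $(x,y)$ in the plane with $x=x_i$, and
let $z$ denote the remaining coordinates. Then
$x_j=x\cos\theta_j+y\sin\theta_j$, where $\theta_j$ is the angle from $e_i$ to
$e_j$. For $j\ne i$, a vector $\xi=(\xi_1,\xi_2)$ of the plane equals
$s_je_i+t_je_j$, where
\[
s_j=\xi_1-\xi_2\cot\theta_j,\qquad t_j=\xi_2/\sin\theta_j .
\]
Consider the transform
$\widehat\Phi=\Res_{y=0}\Res_{x=0}e^{-\xi\cdot q}\Phi$, which is polynomial in
$\xi$. It kills functions with no pole on the $i$th wall, and functions with
no other pole. Applied to (\ref{rec}) with $j=1$, it gives
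\[
(p\cdot\xi+p_z\cdot\nabla_z)\widehat F_2=
\sum_{j\ne i}\frac{\hat u_i(s_j)\hat u_j(t_j)}{\sin\theta_j}
\left(t_j\partial_{e_j}\delta_{e_i}\sigma+s_j\partial_{e_i}\delta_{e_j}\sigma\right).
\]
The operator on the left is injective on polynomials in $\xi$, and the right
side does not depend on $z$. So $\widehat F_2$ does not depend on $z$, and the
right side vanishes when $p\cdot\xi=0$. Direct differentiation shows that
\[
\partial_b\delta_a\sigma+\partial_a\delta_b\sigma
=-\frac{a\cdot b}{(a\cdot p)^2}\,\partial_{a+b}\sigma
\qquad\text{when }(a+b)\cdot p=0 .
\]
Take $a=s_je_i$ and $b=t_je_j$. By Lemma \ref{symbol}(b) we may cancel the
common factor $\partial_\xi\sigma/(e_i\cdot p)^2$. We are left with a
functional equation that no longer involves $\sigma$ or its degree:
\begin{equation}
\sum_{j\ne i}\cot\theta_j\;\frac{\hat u_i(s_j)}{s_j}\;t_j\hat u_j(t_j)=0 .
\label{FE}
\end{equation}

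The numbers $\cot\theta_j$ are distinct and nonzero, so poles at $s_j=0$
cannot cancel in (\ref{FE}). Hence $\hat u_i(0)=0$. Thus $u_i$ has no simple
pole term, and $m_i\ge2$. Now expand the polynomial $\hat u_i(s)/s$ about
$s=\xi_1$. Its derivatives of orders $0,\dots,m_i-2$ are linearly independent,
so $\sum_{j\ne i}\cot^l\theta_j\,t_j\hat u_j(t_j)=0$ for $1\le l<m_i$. Let
$m=\max m_j$ and let $c_j$ be the coefficient of $x_j^{-m}$ in $u_j$. The
coefficient of $\xi_2^m$ gives
\begin{equation}
\sum_{j\ne i}c_j\,\frac{\cot^l\theta_j}{\sin^m\theta_j}=0,\qquad 1\le l<m_i .
\label{mom}
\end{equation}

Suppose that $m\ge3$, and let $T=\{j:c_j\ne0\}$. If $T$ had one element,
(\ref{mom}) with $l=1$ would fail at any other wall. For $i\in T$ the
equations with $l=1,2$ then force $|T|\ge4$, by the Vandermonde determinant.
So the plane has type $I_2(5)$. Orient its five unit normals at the angles
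$2\pi j/5$, and put $c_j=0$ for a missing wall. The equations with $l=1,2$
become, in some order,
\begin{align*}
A(c_{i+1}-c_{i-1})+B(c_{i+2}-c_{i-2})&=0,\\
A'(c_{i+1}+c_{i-1})+B'(c_{i+2}+c_{i-2})&=0\qquad(i\in T).
\end{align*}
Here $|B|>2|A|$ and $|B'|>2|A'|$, because
$|\cos\frac{4\pi}5|>2\cos\frac{2\pi}5$ and
$\sin\frac{4\pi}5<\sin\frac{2\pi}5$. The first system is given by a skew
circulant matrix whose principal $4\times4$ submatrices have Pfaffian
$\pm(A^2-AB-B^2)\ne0$. So $|T|=5$ and all $c_j$ are equal. The second system
then gives $A'+B'=0$, which is false. Therefore $u_j=g_jx_j^{-2}$ for every
$j$.

Next expand the $F_j$ at the origin in homogeneous rational functions of $q$.
The operator $X$ is injective on those of negative degree, since they have
poles. By (\ref{rec}) and induction, $F_j$ has no terms of degree below $-2j$.
The terms of degree $-2j$ form an integral with symbol $\sigma$ for the
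potential $V^0=\sum_jg_jx_j^{-2}$. Along any of its walls the coefficient
$V^0_l$ is homogeneous of degree $-l-2$, so for odd $l$ it cannot be a nonzero
constant. By Lemma \ref{wall}(c), $V^0$ is invariant under reflection in each
of its walls. These reflections generate a dihedral group of order $6$ or
$10$, in which all mirrors are conjugate. We have proved:

\begin{lem}\label{cross}
On two oblique walls $V$ has polar parts $g'x^{-2}$ with the same $g'$, where
$x$ is the unit normal coordinate. The reflection of either wall in the other
is again a wall.
\end{lem}

\step{4}
If there are no walls, put $g=0$ and $\Lambda=0$, and let $R$ be the root
system of $W$. Otherwise let $R\subset\widetilde R$ be the set of roots normal
to some wall. It is stable under $W$ and, by Lemma \ref{cross}, under its own
reflections. The group generated by $W$ and these reflections has a single
orbit of roots, so $R$ is its whole root system. As $R$ is irreducible, any
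two walls are joined by a chain of oblique walls. Hence all walls carry the
same polar part.

Choose one wall for each simple root of $R$, and let $q^0$ be their common
point. Write $(\alpha,c)$ for the hyperplane $\alpha\cdot(q-q^0)=c$, and let
$\Lambda_\alpha$ be the set of $c$ for which it is a wall. If $(\alpha,c)$ and
$(\beta,c')$ are walls with $\alpha\ne\pm\beta$, then so is the reflection
\begin{equation}
\big(s_\alpha\beta,\;c'-(\alpha\cdot\beta)c\big).
\label{refl}
\end{equation}
It follows that $0\in\Lambda_\alpha$ for all $\alpha\in R$, and then that
$\Lambda_{s_\alpha\beta}=\Lambda_\beta$ for $\alpha\ne\pm\beta$. Inside a
subsystem $A_2$, three such reflections take $\beta$ to $-\beta$. So all the
$\Lambda_\alpha$ equal one set $\Lambda=-\Lambda$. Taking
$\alpha\cdot\beta=-1$ in (\ref{refl}) shows that $\Lambda$ is a group. It is
discrete because $V$ is meromorphic. In type $H$ we may also take
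$\alpha\cdot\beta=-(\sqrt5-1)/2$. Then $\Lambda$ is stable under a
contraction, so $\Lambda=0$.

Invariance of the set of walls under $W$ gives
$w\alpha\cdot q^0\equiv\alpha\cdot q^0\pmod\Lambda$. Applying this to three
roots $\alpha,\beta,\alpha+\beta$ of $W$ shows that
$\alpha\cdot q^0\in\Lambda$ for every root of $W$. In particular $q^0=0$ if
$\Lambda=0$.

For a suitable $g$ we now have
\begin{equation}
V=V_R+U,\qquad
F_1=g\sum_{\alpha\in R_+}\wp\big(\alpha\cdot(q-q^0)\big)\,\delta_\alpha\sigma+G,
\label{split}
\end{equation}
where $U$ is entire and $W$ invariant, $G$ is entire in $q$, and
\begin{equation}
XG=\nabla U\cdot\partial_p\sigma .
\label{lin}
\end{equation}

\step{5}
Choose a real unit vector $v$ on an edge of a Weyl chamber of $W$ that is not
proportional to a root of $\widetilde R$. Such a vector exists. If $W$ has
type $E$ or $H$, then $\widetilde R$ is its root system, and the closed
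chamber contains only one root. If $W=S_n$, take $v$ proportional to
$(n-1,-1,\dots,-1)$. Two of its translates make an angle with
$2\cos\theta=-2/(n-1)$. This is not an algebraic integer, so they cannot be
roots of a finite group. The stabiliser $W_v$ is generated by reflections, and
its fixed space is $\C v$.

\begin{lem}\label{limit}
Suppose that $U$ is not a polynomial. Then there is a nonzero $W_v$ invariant
function
\[
f=\sum_{\lambda\in S}f_\lambda(q)\,e^{\lambda\cdot q},
\]
where $S$ is a finite subset of $\{\lambda\cdot v=1\}$ and the $f_\lambda$ are
nonzero polynomials, with the following property. Equations (\ref{rec}), with
$f$ in place of $V$, have a solution $F_j^\infty$ that is a polynomial in $p$,
$q$ and exponentials, whose exponents are sums of $j$ elements of $S$. It
vanishes for $2j>N$.
\end{lem}

\begin{pf}
\emph{Reduction to one variable.} For a skew matrix $A$, replace $p$ by the
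commuting operators $A\nabla$ in the polynomial identity (\ref{lin}). The left
side vanishes because $A\nabla\cdot\nabla=0$. So $\psi_A(\nabla)U=0$, where
$\psi_A(\xi)=(\partial_\xi\sigma)(A\xi)$. For $\xi\ne0$ the vectors $A\xi$
fill $\xi^\perp$, so the homogeneous ideal $I$ generated by the $\psi_A$ has
zero set $Z$. By Lemma \ref{symbol}(b), the algebra
\[
\mathcal B=\C[\xi]/(I,\;\xi\cdot v-1)
\]
is finite dimensional. As $\C[\xi]$ is Noetherian, one fixed power of
$\xi\cdot v$ multiplies into $I$ every homogeneous polynomial that vanishes in
$\mathcal B$.

Write $q=zv+y$ with $y\perp v$, and put
$U_\gamma(z)=\nabla_y^\gamma U(zv)$ for each multi-index $\gamma$. Choose a
basis of $\mathcal B$ consisting of monomials $\xi_y^\beta$, and write
$\xi_y^\gamma=\sum_\beta c_{\gamma\beta}\xi_y^\beta$ in $\mathcal B$. For each
basis index let $J_\beta$ be a $|\beta|$-fold primitive of $U_\beta$.
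Homogenising the relations and applying them to $U$, we get
\begin{equation}
U_\gamma=\sum_\beta c_{\gamma\beta}J_\beta^{(|\gamma|)}+\text{a polynomial},
\label{jets}
\end{equation}
where the degree of the polynomial is bounded independently of $\gamma$. If
all $J_\beta$ were polynomials, a power of $\nabla_v$ would kill $U$. The same
would hold for every $\nabla_{wv}$, and $U$ would be a polynomial. So the
entire vector function $J=(J_\beta)$ is transcendental.

\emph{Choice of scales.} Let $\mathcal M(b)=\max_{|z|=b}\|J(z)\|$. The
function $\log\mathcal M$ is convex in $\log b$, and its slope is unbounded.
For each integer $k\ge4$ we can therefore choose $b=b_k\ge k$ with
\[
\mathcal M(b/2)\ge b^k,\qquad \mathcal M(3b/4)>4^k\mathcal M(b/2).
\]
Let $z_k$ maximise $\|J(z)\|(b-|z|)^k$ on $|z|\le b$. The second inequality
gives $|z_k|>b/2$. Put
\[
M_k=\|J(z_k)\|,\qquad \nu_k=\frac{k|z_k|}{b-|z_k|}\ge k,\qquad
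\rho_k=z_k/\nu_k .
\]
We have $M_k\ge b^k$, and the maximum value $M_k(k|\rho_k|)^k$ is at least
$1$. Hence
\begin{equation}
b_k,\quad \nu_k,\quad |\rho_k|^{\pm1}\ \le\ M_k^{3/k}.
\label{small}
\end{equation}
By maximality, $\mathcal J_k(t)=J(z_k+\rho_kt)/M_k$ satisfies
\begin{equation}
\|\mathcal J_k(t)\|\le\Big(1-\frac{|\nu_k+t|-\nu_k}{k}\Big)^{-k}
\label{bound}
\end{equation}
wherever the bracket is positive. The right side tends to
$e^{\operatorname{Re}t}$ locally uniformly. By the theorems of Montel and
Liouville, a subsequence of $\mathcal J_k$ converges to $(\ell_\beta)e^t$,
where $(\ell_\beta)$ is a unit vector. We pass to this subsequence.

\emph{Avoiding the poles.} Let $\Delta(y)$ be the product of the equations of
the walls containing the line $\C v$. Let $\Sigma$ be the set of $z$ at which
the line meets another wall. Expand $V$ and the $F_j$ along the line in
monomials in $p$ and a fixed homogeneous basis of $\C[y,1/\Delta]$. The
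degrees in $y$ are bounded below, and each degree contributes finitely many
terms. The \emph{coefficients} of these expansions are meromorphic functions
of $z$ with poles in $\Sigma$. Each coefficient of a product or a derivative
involves finitely many coefficients of the factors.

The set $\Sigma$ has $O(b_k^2)$ points in $|z|\le2b_k$. By the pigeonhole
principle and (\ref{small}), there is $\omega_k$ with
$|\omega_k|\le\min(1,|\rho_k|)/k$ such that the segment $\omega_k+[0,z_k]$ has
distance at least $M_k^{-o(1)}$ from $\Sigma$. Substitute
\[
q=(z_k+\omega_k+\rho_kt)v+\rho_ky,\qquad -\nu_k\le t\le0,
\]
and put $V^{[k]}=V/M_k$ and $F_j^{[k]}=F_j/M_k^j$. These satisfy (\ref{rec})
in the variables $(t,y)$, with the same $\sigma$.

\emph{Passage to the limit.} Let $j\ge1$. Call a sequence of functions
$\varphi_k$ on $[-\nu_k,0]$ \emph{tame}, with limit $ce^{jt}$, if for every
$i\ge0$:
\begin{itemize}
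\item $\varphi_k^{(i)}(t)\to cj^ie^{jt}$ for each $t\le0$;
\item $\varphi_k^{(i)}(t)=O((1+|t|)^{-L})$ for every $L$, uniformly in large
$k$.
\end{itemize}
Derivatives and products of tame sequences are tame, and so are sums with the
same $j$. By (\ref{small}), a sequence each of whose derivatives is
$O(M_k^{-1/2})$ is tame with limit $0$. If $\varphi_k'$ is tame with limit
$ce^{jt}$ and $\varphi_k(-\nu_k)=O(M_k^{-1/2})$, then dominated convergence
shows that $\varphi_k$ is tame with limit $ce^{jt}/j$.

For $t$ within distance $2$ of $t_0\in[-\nu_k,0]$, the bound (\ref{bound}) is
at most $(1+(|t_0|-2)/k)^{-k}$. This is $O((1+|t_0|)^{-L})$ uniformly in
$k\ge L$. By Cauchy's estimates the components of
$\mathcal J_k(t+\omega_k/\rho_k)$ are tame. On the segment, each coefficient
of $V_R$, each polynomial in (\ref{jets}), and each of their derivatives is at
most $M_k^{o(1)}$. So by (\ref{jets}) the coefficients of $V^{[k]}$ are tame,
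and their limits form the series
\[
f=e^t\sum_\gamma\frac{y^\gamma}{\gamma!}\sum_\beta c_{\gamma\beta}\ell_\beta
=\ell\big(e^{\xi\cdot(tv+y)}\big).
\]
Here $\ell$ is the nonzero linear form on $\mathcal B$ with
$\ell(\xi_y^\beta)=\ell_\beta$. Since $\mathcal B$ is finite dimensional, $f$
has the stated form. It is nonzero, and it is $W_v$ invariant because $U$ is.

It remains to treat the $F_j$. We have $[\partial_v,X]=\nabla_v$. For any
$\Phi$ of degree less than $N$ in $p$, the following sum therefore telescopes:
\begin{equation}
\sum_{i=1}^N\frac1{i!}(-X)^{i-1}\nabla_v^{N-i}\partial_v^{\,i}(X\Phi)
=\nabla_v^N\Phi .
\label{prolong}
\end{equation}
Suppose that $j=0$, or that the coefficients of $F_j^{[k]}$ are tame with
limits proportional to $e^{jt}$. By (\ref{rec}) and (\ref{prolong}), the
coefficients of $\partial_t^NF_{j+1}^{[k]}$ are tame with limits proportional
to $e^{(j+1)t}$. The endpoint $t=-\nu_k$ corresponds to $z=\omega_k$, which
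lies in the unit disc at distance at least $M_k^{-o(1)}$ from $\Sigma$. So at
that point every coefficient of $F_{j+1}^{[k]}$, and each of its derivatives,
is $O(M_k^{-1/2})$. Integrating $N$ times, we find that the coefficients of
$F_{j+1}^{[k]}$ are tame.

The limits $F_j^\infty$ satisfy (\ref{rec}) for the potential $f$. Moreover
$\partial_t^NF_{j+1}^\infty=(j+1)^NF_{j+1}^\infty$. So (\ref{prolong})
expresses $F_{j+1}^\infty$ as a differential operator, with coefficients
independent of position, applied to $\nabla f\cdot\partial_pF_j^\infty$. By
induction $F_j^\infty$ has the stated form.
\end{pf}

\step{6}
We show that the function $f$ of Lemma \ref{limit} cannot exist. Let
$\bar f_\lambda$ be the homogeneous part of highest degree in $f_\lambda$, and
let $\lambda$ be a vertex of the real convex hull of $S$. Then $j\lambda$ is a
sum of $j$ elements of $S$ in only one way. By (\ref{rec}) and induction, the
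coefficient of $e^{j\lambda\cdot q}$ in $F_j^\infty$ has degree at most
$j\deg f_\lambda$ in $q$, and its part of that degree is
$\bar f_\lambda^{\,j}A_j$, where $A_j=\delta_\lambda^j\sigma/j!$. By Lemma
\ref{symbol}(a), $\lambda$ is proportional to a root of $\widetilde R$. Since
$\lambda\cdot v=1$, it is real. Hence $S$ is real.

Let $[\lambda,\mu]$ be an edge of the hull, and let $\gamma\ne\lambda$ be the
point of $S$ on it nearest to $\lambda$. Then $j\lambda+\gamma$ is a sum of
$j+1$ elements of $S$ in only one way, up to order. As above, the part of
highest possible degree in the coefficient of $e^{(j\lambda+\gamma)\cdot q}$
in $F_{j+1}^\infty$ is $\bar f_\lambda^{\,j}\bar f_\gamma B_j(p)$. The $B_j$
are polynomials, vanish for large $j$, and satisfy
\[
\big((j\lambda+\gamma)\cdot p\big)B_j=\partial_\lambda B_{j-1}+\partial_\gamma A_j,
\qquad B_{-1}=0 .
\]
Put $h=\frac12p^2+e^{\lambda\cdot q}$ and
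$D_\lambda=X-e^{\lambda\cdot q}\partial_\lambda$. Write
$\gamma=\kappa\lambda+\eta$ with $\eta\perp\lambda$. Then $\eta\ne0$, because
$\gamma\cdot v=\lambda\cdot v$. Define $\tau$ as in Step 2, with $\lambda$ in
place of $\alpha$, so that $\sum_jA_je^{j\lambda\cdot q}=\tau(h,p_y)$. Let
$\tau_h$ be its derivative in the first argument. The recursion says that
\[
D_\lambda\big(e^{\gamma\cdot q}\Pi\big)=e^{\gamma\cdot q}\tau_\eta(h,p_y),
\qquad \Pi=\sum_jB_je^{j\lambda\cdot q}-\tau_h(h,p_y).
\]
Eliminate $e^{\lambda\cdot q}$ to make $\Pi$ a polynomial in $h$, $p_y$ and
$s=\lambda\cdot p$. The equation becomes
\[
(\kappa s+\eta\cdot p_y)\Pi+
\Big(\tfrac12s^2-\lambda^2\big(h-\tfrac12p_y^2\big)\Big)
\frac{\partial\Pi}{\partial s}=\tau_\eta(h,p_y).
\]
By (\ref{tau}), $\Pi\ne0$. If it has degree $d$ in $s$, the coefficient of
$s^{d+1}$ gives
\begin{equation}
2\gamma\cdot\lambda/\lambda^2=2\kappa=-d\in\{0,-1,-2,\dots\}.
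\label{KT}
\end{equation}

The same holds at the other end of the edge. If $\gamma\ne\mu$, the edge
would contain two segments with disjoint interiors, each subtending an angle
of at least $\pi/2$ at the origin. This is impossible, so (\ref{KT}) holds
with $\gamma=\mu$.

Thus $\lambda\cdot\mu\le0$ for every vertex $\mu$ adjacent to $\lambda$, and
$\lambda$ is the unique maximum of the linear form $\lambda\cdot(\ )$ on the
hull. Any other vertex is joined to $\lambda$ by a path of edges along which
this form increases. So any two vertices have nonpositive inner product. As
they lie in an open half-space, they are linearly independent. The hull is
therefore a simplex, and (\ref{KT}) holds for every pair of vertices.

A vertex $\lambda$ is not proportional to $v$, by the choice of $v$. So some
reflection in $W_v$ moves it to another vertex $\mu$ of the same length. By
(\ref{KT}) their angle is $\pi/2$ or $2\pi/3$.
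\begin{itemize}
\item If it is $\pi/2$, then $\lambda$ and $\lambda-\mu$ are directions of
roots of $\widetilde R$ at an angle $\pi/4$. This does not occur in the types
(\ref{list}).
\item Suppose that it is $2\pi/3$. A reflection that permutes linearly
independent vectors does so trivially or by a transposition. So $W_v$ induces
the full symmetric group on the orbit of $\lambda$, and all angles in this
orbit equal $2\pi/3$. Three such vectors would sum to zero, so the orbit is
$\{\lambda,\mu\}$. Then $\lambda+\mu$ is fixed by $W_v$ and is proportional to
$v$. But $\lambda+\mu=s_\lambda\mu$ is proportional to a root, contrary to the
choice of $v$.
\end{itemize}
Hence $U$ is a polynomial. If $\Lambda=0$ this is alternative (ii).

\step{7}
Let $\Lambda\ne0$, so that $R$ has type $A$ or $E$. Identity (\ref{prolong})
holds for every vector $v$, so (\ref{lin}) shows that $G$ is a polynomial.

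Take a wall with normal $\alpha$, and let the reflection in it act on both $q$
and $p$. Inner products of roots are integers, so this reflection preserves
$V_R$, $\delta_\alpha\sigma$ and the sum in (\ref{split}). Lemma
\ref{wall}(b) then gives $G(q,s_\alpha p)=G(q,p)$ for $q$ on the wall. There
are infinitely many parallel walls and $G$ is a polynomial, so this holds for
all $q$. Thus $G$ is $W$ invariant as a function of $p$ alone.

Suppose that $a=\nabla U\ne0$ at some point. At that point (\ref{lin}) reads
$\partial_a\sigma=\Theta(p)\cdot p$, where the components of $\Theta=\nabla G$
are $W$ invariant polynomials. Since $\sigma$ is invariant, we get
$\partial_{wa}\sigma=w\Theta(p)\cdot p$ for all $w\in W$. Choose $b$ with
$a\cdot b=1$, multiply by the vector $wb$, and sum over $w$. Schur's
orthogonality relations give
\[
\partial_p\sigma=\big(\Theta(p)\cdot b\big)\,p ,
\]
which contradicts (\ref{norot}). So $U$ is constant. This is alternative (i),
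and Theorem \ref{main} is proved.

\section{Discussion}

The rigidity found in \cite{B} does not depend on the integral being cubic.
The reason is that the symbol cancels from the two decisive conditions,
(\ref{FE}) at the poles and (\ref{KT}) at infinity. Symmetry serves mainly to
make the stabiliser of the symbol finite and to exclude the Toda and separable
systems, which do appear for three and four particles.

The classification is incomplete in one respect: we have not determined which
polynomials $U$ can occur in alternative (ii). For an invariant cubic integral
Braden's theorem shows that $U$ is constant, while in even degree a harmonic
term is possible. Step 5 relies on $U$ growing faster than the polynomial
constants of integration in (\ref{rec}), so it gives no information here.
Braden's theorem also covers $n=3,4$ and is not stated for meromorphic
potentials only, so our result does not contain it as a special case.

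Among the other irreducible reflection groups, those of types $B$ and $D$
admit separable potentials containing an arbitrary function and would need a
different statement. We have not treated $F_4$ or the dihedral groups. For
quantum systems the reflection invariance of the symbol can fail at special
couplings \cite{T}, so Step 2 would have to be replaced.

Finally, consider a meromorphic, symmetric, translation invariant potential
for five or more particles that is neither a rational function nor of
Calogero-Moser type. By Theorem \ref{particles}, raising the degree will never
produce a new constant symbol for it. Any translation invariant polynomial
integral whose symbol is not a polynomial in $P$ and $\sum p_i^2$ must have
leading coefficients that depend on the positions.

\begin{thebibliography}{99}

\bibitem{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Ch. IV--VI,
Hermann, 1968.

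\bibitem{B} H. W. Braden, Rigidity, functional equations and the
Calogero-Moser model, arXiv:nlin/0005046.

\bibitem{EFMV} P. Etingof, G. Felder, X. Ma and A. Veselov, On elliptic
Calogero-Moser systems for complex crystallographic reflection groups,
arXiv:1003.4689.

\bibitem{Ha} W. K. Hayman, The local growth of power series: a survey of the
Wiman-Valiron method, Canad. Math. Bull. 17 (1974), 317--358.

\bibitem{KKT} V. Kaloshin, I. Koval and D. Tsodikovich, Integrable nearest
neighbor interaction Hamiltonians and the rigidity of the Toda lattice,
arXiv:2611.34251.

\bibitem{KS} S. P. Khastgir and R. Sasaki, Liouville integrability of
classical Calogero-Moser models, arXiv:hep-th/0005278.

\bibitem{K} V. V. Kozlov, Polynomial integrals of a system of interacting
particles, Dokl. Akad. Nauk SSSR 301 (1988), 785--788.

\bibitem{KT} V. V. Kozlov and D. V. Treshchev, Polynomial integrals of
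Hamiltonian systems with exponential interaction, Math. USSR-Izv. 34 (1990),
555--574.

\bibitem{OOS} H. Ochiai, T. Oshima and H. Sekiguchi, Commuting families of
symmetric differential operators, Proc. Japan Acad. Ser. A 70 (1994), 62--66.

\bibitem{OP} M. A. Olshanetsky and A. M. Perelomov, Classical integrable
finite-dimensional systems related to Lie algebras, Phys. Rep. 71 (1981),
313--400.

\bibitem{O} T. Oshima, Completely integrable systems associated with classical
root systems, SIGMA 3 (2007), 061.

\bibitem{OS} T. Oshima and H. Sekiguchi, Commuting families of differential
operators invariant under the action of a Weyl group, J. Math. Sci. Univ.
Tokyo 2 (1995), 1--75.

\bibitem{T} K. Taniguchi, On the symmetry of commuting differential operators
with singularities along hyperplanes, arXiv:math-ph/0309011.

\bibitem{V} A. Vus, Integrable polynomial potentials in $N$-body problems on
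the line, Proc. Inst. Math. NAS Ukraine 43 (2002), Part 2, 765--767.

\bibitem{Z} L. Zalcman, A heuristic principle in complex function theory,
Amer. Math. Monthly 82 (1975), 813--817.

\end{thebibliography}

\end{document}
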